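\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}

\newcommand{\ad}{{\rm ad}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\chr}{\mathrm{char}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\dl}{\delta}
\newcommand{\lm}{\lambda}
\newcommand{\sg}{\sigma}
\newcommand{\Sg}{\Sigma}
\newcommand{\om}{\omega}
\newcommand{\hH}{\hat{\mathcal H}}

\title{Primitive axial algebras of Monster type without a Frobenius form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McInroy and Shpectorov conjectured in \cite{MS} that every primitive axial algebra of Monster type
admits a Frobenius form. We show that this fails for every type $(\al,\bt)$, over every field of
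characteristic other than $2$, by constructing a $4$-generated counterexample of dimension $20$.
For the type $(\frac14,\frac1{32})$ in characteristic $0$ we give one with three generators, the
least possible number. In characteristic $5$ we give a symmetric $2$-generated one, which is
missing from the published classification of such algebras.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\F$ is a field with $\chr(\F)\neq2$, and $\al,\bt$ are distinct elements of
$\F\setminus\{0,1\}$. Algebras are commutative, but need not be associative. For an element $a$ of
an $\F$-algebra $V$, we write $V_\lm=V_\lm(a)$ for the $\lm$-eigenspace of
$\ad_a\colon v\mapsto av$. A nonzero idempotent $a$ will be called an {\it axis} if
\begin{enumerate}
\item[(Ax1)] $V=V_1\oplus V_0\oplus V_\al\oplus V_\bt$;
\item[(Ax2)] $V_\lm V_\mu\subseteq\bigoplus_{\nu\in\lm\star\mu}V_\nu$, where $\star$ is the
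{\it fusion law} of Table~\ref{law};
\item[(Ax3)] $V_1$ is spanned by $a$.
\end{enumerate}
An algebra generated by axes is a {\it primitive axial algebra of Monster type} $(\al,\bt)$. It is
{\it $n$-generated} if $n$ axes suffice, and a $2$-generated algebra is {\it symmetric} if some
automorphism interchanges its two generators. A {\it Frobenius form} on $V$ is a nonzero bilinear
form such that $(xy,z)=(x,yz)$ for all $x,y,z\in V$.

\begin{table}[ht]
$$
\begin{array}{|c||c|c|c|c|}
\hline
\star & 1 & 0 & \al & \bt\\
\hline\hline
1 & 1 & & \al & \bt\\
\hline
0 & & 0 & \al & \bt\\
\hline
\al & \al & \al & 1,0 & \bt\\
\hline
\bt & \bt & \bt & \bt & 1,0,\al\\
\hline
\end{array}
$$
\caption{The fusion law of Monster type $(\al,\bt)$}\label{law}
\end{table}

The motivating example is the Griess algebra, which has type $(\frac14,\frac1{32})$ and carries a
positive definite Frobenius form. Ivanov \cite{I} made such a form one of the axioms of a Majorana
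algebra, but it is not among the axioms of an axial algebra, as introduced by Hall, Rehren and
Shpectorov \cite{HRS,Jordan}. The form is nevertheless a main tool of the structure theory, where
it is used to compute the radical and to decide simplicity \cite{KMS,MSZ}.

In several situations the form is known to exist automatically. Hall, Segev and Shpectorov
\cite{HSS} proved this for algebras of Jordan type, that is, when one of the eigenvalues $\al,\bt$
does not occur. Franchi, Mainardis and Shpectorov \cite{FMS} proved that, in characteristic $0$,
the $2$-generated algebras of type $(\frac14,\frac1{32})$ are the Norton--Sakuma algebras, all of
which have a Frobenius form. McInroy and Shpectorov found such a form on every algebra of this type
produced by their expansion algorithm. This led them to conjecture, in the introduction of
\cite{MS}, that every primitive axial algebra of Monster type admits a Frobenius form, and even one
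that is nonzero on the axes and invariant under the Miyamoto group. Their paper concerns the type
$(\frac14,\frac1{32})$; for general $(\al,\bt)$ see the survey \cite{survey}. The existence of
Frobenius forms is also the first problem in the recent list of Gorshkov and Shpectorov
\cite[Section~3.1]{GS}. We prove that the conjecture is false for every type, even without the
additional requirements on the form.

\begin{theorem}\label{main}
For all $\F$, $\al$ and $\bt$ as above, there is a $4$-generated primitive axial algebra of Monster
type $(\al,\bt)$ over $\F$, of dimension $20$, that has no Frobenius form.
\end{theorem}

For the type of the Griess algebra, and for the type $(2,\frac12)$, fewer generators are enough.

\begin{theorem}\label{few}
There is a primitive axial algebra of Monster type $(\al,\bt)$ over $\F$ with no Frobenius form
which is
\begin{enumerate}
\item[\rm(a)] $3$-generated of dimension $26$, if $\chr(\F)=0$ and
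$(\al,\bt)=(\frac14,\frac1{32})$;
\item[\rm(b)] $3$-generated of dimension $20$, if $\chr(\F)\neq3$ and $(\al,\bt)=(2,\frac12)$;
\item[\rm(c)] symmetric $2$-generated of dimension $24$, if $\chr(\F)=5$ and
$(\al,\bt)=(2,\frac12)$.
\end{enumerate}
\end{theorem}

By the result of \cite{FMS} quoted above, the number of generators in (a) cannot be lowered. All
these algebras are unital, and their simple quotients are again counterexamples
(Corollary~\ref{simple}). Part (c) shows that the classification of symmetric $2$-generated
algebras obtained in \cite{Yabe,FM,FMM} is incomplete in characteristic $5$. We locate the gap in
Section~\ref{discussion}.

Our building blocks resemble, and include, the highwater algebra $HW$ of Franchi, Mainardis and Shpectorov \cite{HW}, found
independently by Yabe \cite{Yabe}. In $HW$ the axes $a_i$ are indexed by an abelian group, the
vectors $\sg_j=a_0a_j-\frac12(a_0+a_j)$ are independent basis elements fixed by all the symmetries,
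and much of the fusion law is read off from an involution. In Section~\ref{triple} we show that
three copies of an algebra of this kind can be joined into a single algebra of Monster type. Its
Miyamoto involutions permute the three copies of each $\sg$-vector by transpositions. As a result,
the product of two independent $\sg$-vectors from different copies may be given a component that
all these involutions negate, and the fusion law places no restriction on it. In
Section~\ref{extension} we take this component to be a new vector $m$ with $m^2=1$.

\section{The algebra $T(C)$}\label{triple}

We use angular brackets for linear span, and we first recall three standard facts. Let $a$ be an
axis of $V$ and put $V_+:=V_1\oplus V_0\oplus V_\al$.

First, the linear map $\tau_a$ that fixes $V_+$ and negates $V_\bt$ is an automorphism, the
{\it Miyamoto involution} of $a$. It is a polynomial in $\ad_a$, so it preserves every subalgebra
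containing $a$. Conversely, if an idempotent $a$ satisfies (Ax1) and (Ax3), and $\tau_a$ is an
automorphism, then (Ax2) reduces to
\begin{equation}\label{even}
V_0V_0\subseteq V_0,\qquad V_0V_\al\subseteq V_\al,\qquad V_\al V_\al\subseteq V_1\oplus V_0.
\end{equation}
Secondly, let $V^\sharp:=V\oplus\F1$ be obtained by adjoining an identity. The idempotent $1-a$
acts on $V_\lm$ as the scalar $1-\lm$. Hence $a$ is an axis of $V^\sharp$, with
$V^\sharp_0=V_0\oplus\langle1-a\rangle$ and the other eigenspaces unchanged. Thirdly, the image of
$a$ in a quotient of $V$ is zero or an axis, whose eigenspaces are the images of those of $a$.

\medskip
Let $U$ be an additive abelian group and let
$$
C=\bigoplus_{u\in U}\F a_u\oplus\Sg
$$
be an algebra in which $\Sg$ is a subalgebra. Put $a:=a_0$ and
$\Sg^\sharp:=\Sg\oplus\F1\subseteq C^\sharp$. Let $x\mapsto\bar x$ and $t_v$, for $v\in U$, be the
linear maps that fix $\Sg$ pointwise and send $a_u$ to $a_{-u}$ and to $a_{u+v}$, respectively. We
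say that $C$ is {\it highwater-like} if the following hold:
\begin{enumerate}
\item[(C1)] the maps $x\mapsto\bar x$ and $t_v$ are automorphisms of $C$;
\item[(C2)] $a$ is an axis, and $\tau_a$ is the map $x\mapsto\bar x$;
\item[(C3)] there is a linear map $N\colon C\to\Sg^\sharp$ with $N(a_u)=1$ and
$N(\sg x)=\sg N(x)$ for all $u\in U$, $\sg\in\Sg$ and $x\in C$;
\item[(C4)] $a(a_u+a_{-u})\in a\Sg^\sharp$ for all $u\in U$;
\item[(C5)] $C$ is spanned by the elements $a_u$ and $a_ua_v$.
\end{enumerate}
Examples are given in Lemma~\ref{examples}. Fix such an algebra $C$ and a map $N$. We define a
second commutative bilinear product on $C$ by
$$
a_u*a_v:=a_{u+v},\qquad \sg*x=x*\sg:=N(x)\sg\quad(\sg\in\Sg,\ x\in C).
$$
This is consistent on $\Sg\times\Sg$, because $N(\sg')\sg=N(\sg\sg')=N(\sg)\sg'$.

Let $T=T(C)$ be the direct sum of three copies $[C]_1,[C]_2,[C]_3$ of the vector space $C$, and
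write $[x]_i$ for the copy of $x$ in $[C]_i$. For $\{i,j,k\}=\{1,2,3\}$ and $x,y\in C$, set
\begin{enumerate}
\item[(T1)] $[x]_i[y]_i:=[xy]_i$;\smallskip
\item[(T2)] $[x]_i[y]_j:=\frac\bt2\bigl([N(y)x]_i+[N(x)y]_j-[\bar x*\bar y]_k\bigr)$.
\end{enumerate}
This product is commutative. Put $X:=\{[a_u]_i\mid u\in U,\ i=1,2,3\}$.

\begin{theorem}\label{T}
If $C$ is highwater-like, then every element of $X$ is an axis of $T$, and $T$ is spanned by $X$
and the products of two elements of $X$.
\end{theorem}

On $X$, rule (T2) is the product of the Matsuo algebra $3C(\bt)$ of \cite{Jordan}. The use of three
copies was suggested by the configurations of Ising vectors attached to the lattice
$A_2\otimes E_8$, as in \cite{CL}. When $C$ is the Norton--Sakuma algebra $2A$, the rules give the
$9$-dimensional Majorana algebra for $S_4$ of \cite{IPSS}.

We begin with the properties of $N$ and $*$. In $C$, eigenspaces always refer to $a$.

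\begin{lemma}\label{star}
Let $x,y\in C$ and $u,v\in U$. Then
\begin{enumerate}
\item[\rm(a)] $N(\bar x)=N(t_vx)=N(x)$, $\ N(x*y)=N(x)N(y)$, $\ x*a_v=t_vx$,
$\ \overline{x*y}=\bar x*\bar y$, and $t_ux*t_vy=t_{u+v}(x*y)$;
\item[\rm(b)] if $x\in C_1\oplus C_\al$, then $x*y=N(x)y$;
\item[\rm(c)] $aN(xy)=\frac12a(x*\bar y+\bar x*y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By linearity, it suffices to check (a) when each of $x,y$ is one of the $a_u$ or lies in $\Sg$. In
these cases it is immediate from the definitions and (C3).

By (C2), $C_+$ is spanned by $\Sg$ and the vectors $a_u+a_{-u}$. So (C4) gives
$C_1\oplus C_\al=aC_+\subseteq a\Sg^\sharp$. Thus in (b) we can write $x=ha$ with
$h\in\Sg^\sharp$, and then $N(x)=h$ by (C3). If $y=a_v$, then $x*y=t_v(ha)=ha_v$ by (C1). If
$y\in\Sg$, then $x*y=N(x)y$ by definition. This proves (b).

Both sides of (c) are symmetric and bilinear in $x$ and $y$. If $x\in\Sg$, then each of $N(xy)$,
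$x*\bar y$ and $\bar x*y$ equals $N(y)x$. It remains to take $x=a_u$ and $y=a_v$. Put $w:=v-u$. The
right side of (c) is $q:=\frac12a(a_w+a_{-w})$, which lies in $C_1\oplus C_\al$. By (C1) and (a),
$N(xy)=N(aa_w)=N(aa_{-w})$, and so $N(xy)=N(q)$. Now (b) gives $aN(q)=q*a=q$.
\end{proof}

Next we record the symmetries of $T$. Let $G$ be the group generated by the linear maps
$$
[x]_i\mapsto[x]_{i^\pi}\ \ (\pi\in S_3),\qquad [x]_i\mapsto[\bar x]_i,\qquad
[x]_i\mapsto[t_{v_i}x]_i\ \ (v_1+v_2+v_3=0).
$$

\begin{lemma}\label{symmetries}
The group $G$ consists of automorphisms of $T$ and is transitive on $X$.
\end{lemma}

\begin{proof}
The first maps clearly preserve (T1) and (T2). The others do so by (C1) and Lemma~\ref{star}(a).
For the last term of (T2), note that
$\overline{t_{v_i}x}*\overline{t_{v_j}y}=t_{-v_i-v_j}(\bar x*\bar y)=t_{v_k}(\bar x*\bar y)$.
Transitivity is clear.
\end{proof}

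We may therefore concentrate on the idempotent $e:=[a]_1$. Let $\tau\in G$ be the involution
$$
[x]_1\mapsto[\bar x]_1,\qquad[x]_2\mapsto[\bar x]_3,\qquad[x]_3\mapsto[\bar x]_2.
$$
For $y\in C$, put $d(y):=[y]_2+[\bar y]_3$. The fixed subalgebra of $\tau$ is
$T_+:=[C_+]_1\oplus d(C)$. Define a linear map $\Phi\colon T_+\to C^\sharp_+$ by
$$
\Phi([x]_1+d(y)):=x+\bt N(y).
$$

\begin{lemma}\label{eigen}
The idempotent $e$ satisfies {\rm(Ax1)} and {\rm(Ax3)}, and $\tau_e=\tau$. Moreover,
$T_\al=[C_\al]_1$ and $T_0=\{s\in T_+\mid\Phi(s)\in C^\sharp_0\}$.
\end{lemma}

\begin{proof}
By (T2),
$$
e[y]_2=\tfrac\bt2\bigl([N(y)a]_1+[y]_2-[\bar y]_3\bigr),\qquad
e[\bar y]_3=\tfrac\bt2\bigl([N(y)a]_1+[\bar y]_3-[y]_2\bigr).
$$
The $(-1)$-eigenspace of $\tau$ is spanned by $[C_\bt]_1$ and the vectors $[y]_2-[\bar y]_3$.
Subtracting the two equations, we see that $\ad_e$ acts on it as the scalar $\bt$. Adding them, we
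obtain
$$
es=[a\Phi(s)]_1\quad\text{for all }s\in T_+.
$$
Hence $\ad_e$ maps $T_+$ into $[C_1\oplus C_\al]_1$, and it is bijective on this subspace. It
follows that $T_+$ is the direct sum of $\langle e\rangle$, $[C_\al]_1$ and the kernel of $\ad_e$
on $T_+$. This kernel consists of those $s$ for which $a\Phi(s)=0$.
\end{proof}

The map $\Phi$ is close enough to a homomorphism for our purposes.

\begin{lemma}\label{Phi}
For all $s,s'\in T_+$, we have $a\Phi(ss')=a\bigl(\Phi(s)\Phi(s')\bigr)$.
\end{lemma}

\begin{proof}
This is clear if $s,s'\in[C_+]_1$. For $x\in C_+$ and $y\in C$, rule (T2) gives
\begin{equation}\label{mixed}
[x]_1d(y)=\bt[N(y)x]_1+\tfrac\bt2d\bigl(N(x)y-x*y\bigr).
\end{equation}
By (C3) and Lemma~\ref{star}(a), $N$ vanishes on $N(x)y-x*y$. So $\Phi$ sends this product to
$\bt N(y)x=\Phi([x]_1)\Phi(d(y))$. Finally, for $x,y\in C$,
\begin{align*}
d(x)d(y)&=d(xy)+[x]_2[\bar y]_3+[y]_2[\bar x]_3\\
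&=d\bigl(xy+\tfrac\bt2N(y)x+\tfrac\bt2N(x)y\bigr)-\tfrac\bt2[x*\bar y+\bar x*y]_1.
\end{align*}
Applying $\Phi$ and using (C3), we get
$$
\Phi(d(x)d(y))=\bt^2N(x)N(y)+\bt\bigl(N(xy)-\tfrac12(x*\bar y+\bar x*y)\bigr).
$$
The first summand is $\Phi(d(x))\Phi(d(y))$, and the second is annihilated by $a$, by
Lemma~\ref{star}(c).
\end{proof}

\noindent{\it Proof of Theorem~\ref{T}.}
The spanning statement follows from (C5) and (T1). By Lemmas~\ref{symmetries} and~\ref{eigen}, it
remains to verify (\ref{even}) for $e$. We use the fact that $a$ is an axis of $C^\sharp$.

If $s,s'\in T_0$, then $\Phi(s)\Phi(s')\in C^\sharp_0C^\sharp_0\subseteq C^\sharp_0$. So
$a\Phi(ss')=0$ by Lemma~\ref{Phi}, that is, $ss'\in T_0$. Next, let $x\in C_\al$ and $s\in T_0$. By
Lemma~\ref{star}(b), the last term of (\ref{mixed}) vanishes for this $x$. Hence
$[x]_1s=[x\Phi(s)]_1$, which lies in $[C_\al]_1=T_\al$ because $\Phi(s)\in C^\sharp_0$. Lastly,
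$T_\al T_\al\subseteq[C_1\oplus C_0]_1\subseteq T_1\oplus T_0$.\hfill$\square$

\bigskip
We now turn to examples. What matters in the next section is that $\dim\Sg\geq2$.

\begin{lemma}\label{examples}
There is a highwater-like algebra with $\Sg=\langle\sg_1,\sg_2\rangle$ of dimension $2$ which is
\begin{enumerate}
\item[\rm(a)] of dimension $6$ and generated by three of the $a_u$, for all $\F$, $\al$ and $\bt$;
\item[\rm(b)] of dimension $8$ and generated by two of the $a_u$, if $\chr(\F)=0$ and
$(\al,\bt)=(\frac14,\frac1{32})$;
\item[\rm(c)] of dimension $6$ and generated by two of the $a_u$, if $\chr(\F)\neq3$ and
$(\al,\bt)=(2,\frac12)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $C$ be the Matsuo algebra $M_\al(S_4)$. Its basis is the set of transpositions of $S_4$.
These are idempotents, and the product of distinct $b$ and $c$ is $0$ if they commute and
$\frac\al2(b+c-b^c)$ otherwise. By \cite{Jordan}, each transposition is an axis whose
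$\bt$-eigenspace is zero. Let $U=\{0,u_1,u_2,u_1+u_2\}$ be the Klein four-group, and set
$$
\sg_1=(12),\ \ \sg_2=(34),\ \ a_0=(13),\ \ a_{u_1}=(23),\ \ a_{u_2}=(14),\ \ a_{u_1+u_2}=(24).
$$
The map $x\mapsto\bar x$ is the identity and $t_{u_l}$ is conjugation by $\sg_l$, so (C1) and (C2)
hold. We have $\sg_l^2=\sg_l$, $\sg_1\sg_2=0$ and
$\sg_la_u=\frac\al2(a_u-a_{u+u_l}+\sg_l)$. Hence (C3) holds with $N(\sg_l):=\frac2\al\sg_l$. The
equations
$$
aa_{u_l}=\tfrac\al2(a+a_{u_l}-\sg_l)=a(\al-\sg_l),\qquad aa_{u_1+u_2}=0
$$
give (C4) and (C5). The subalgebra generated by $a_0,a_{u_1},a_{u_2}$ contains $\sg_1$ and $\sg_2$.
It therefore contains $\sg_1a_{u_2}$, and so also $a_{u_1+u_2}$.

\smallskip
(b) Let $C$ be the Norton--Sakuma algebra $6A$ \cite{IPSS}, with $U=\Z/6\Z$, and write
$\sg_1,\sg_2$ for the basis vectors usually called $a_{\rho^3},u_{\rho^2}$. This algebra is
generated by the axes $a_0,a_1$ and satisfies (C1) and (C2). Its product is determined by (C1),
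$\sg_l^2=\sg_l$, $\sg_1\sg_2=0$ and
\begin{align*}
aa_1&=\tfrac1{64}(a+a_1-a_2-a_3-a_4-a_5+\sg_1)+\tfrac{45}{2048}\sg_2,\\
aa_2&=\tfrac1{32}(2a+2a_2+a_4)-\tfrac{135}{2048}\sg_2,\qquad aa_3=\tfrac18(a+a_3-\sg_1),\\
a\sg_1&=\tfrac18(a-a_3+\sg_1),\qquad a\sg_2=\tfrac19(2a-a_2-a_4)+\tfrac5{32}\sg_2.
\end{align*}
The second line gives (C5), and the third shows that (C3) holds with $N(\sg_1):=8\sg_1$ and
$N(\sg_2):=\frac{32}5\sg_2$. For (C4), we compute
\begin{gather*}
a(a_1+a_5)=a\bigl(-\tfrac1{16}+\tfrac14\sg_1+\tfrac9{32}\sg_2\bigr),\\
a(a_2+a_4)=a\bigl(\tfrac5{16}-\tfrac{27}{32}\sg_2\bigr),\qquad aa_3=a\bigl(\tfrac14-\sg_1\bigr).
\end{gather*}

(c) The algebra $HW$ has basis $\{a_i\mid i\in\Z\}\cup\{\sg_j\mid j\geq1\}$. With $\sg_0=0$ and
$\sg_{-j}=\sg_j$, its product is given, for all $i,j\in\Z$, by
\begin{align*}
a_ia_j&=\tfrac12(a_i+a_j)+\sg_{i-j},\\
a_i\sg_j&=-\tfrac34a_i+\tfrac38(a_{i-j}+a_{i+j})+\tfrac32\sg_j,\\
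\sg_i\sg_j&=\tfrac34(\sg_i+\sg_j)-\tfrac38(\sg_{i-j}+\sg_{i+j}).
\end{align*}
It is proved in \cite{HW} that $HW$ is generated by $a_0,a_1$ and satisfies (C1) and (C2), with
$U=\Z$. Condition (C5) is clear, (C3) holds with $N(\sg_j):=\frac23\sg_j$, and (C4) follows from
$a(a_j+a_{-j})=a(2+\frac43\sg_j)$. Thus $HW$ is highwater-like. Reading all indices modulo $4$
defines a quotient with basis $a_0,a_1,a_2,a_3,\sg_1,\sg_2$, for which the same formulae give
(C1)--(C5) with $U=\Z/4\Z$.
\end{proof}

\section{The algebra $A(B,\psi,\theta)$}\label{extension}

Let $B$ be an algebra and let $Y$ be a set of axes of $B$, such that $B$ is spanned by $Y$ and the
products of two elements of $Y$. Suppose that $\psi\colon B\to\F$ is a linear map and $\theta$ is a
nonzero symmetric bilinear form on $B$ such that, for all $b\in Y$ and $x,y\in B$,
\begin{enumerate}
\item[(E1)] $\psi(b)=1$ and $\psi(x^{\tau_b})=\psi(x)$;
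\item[(E2)] $\theta(b,x)=0$ and $\theta(x^{\tau_b},y^{\tau_b})=-\theta(x,y)$.
\end{enumerate}
Let $A=A(B,\psi,\theta)$ be the vector space $B\oplus\F1\oplus\F m$, with the commutative product
$\circ$ for which $1$ is the identity and, for $x,y\in B$,
\begin{enumerate}
\item[(A1)] $x\circ y:=xy+\theta(x,y)m$;
\item[(A2)] $x\circ m:=\bt\psi(x)m$;
\item[(A3)] $m\circ m:=1$.
\end{enumerate}
Rule (A1) resembles the central extensions of axial algebras studied in \cite{KMP}. There the new
vectors annihilate the algebra, whereas $m$ is a $\bt$-eigenvector for every axis in $Y$.

\begin{theorem}\label{A}
The algebra $A$ is a primitive axial algebra of Monster type $(\al,\bt)$, generated by $Y$, and it
has no Frobenius form. For $b\in Y$, the Miyamoto involution of $b$ in $A$ extends that of $b$ in
$B$.
\end{theorem}

\begin{proof}
Let $b\in Y$. By (E1) and (E2), $b\circ x=bx$ for $x\in B$, and $b\circ m=\bt m$. So
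$A_\lm=B^\sharp_\lm$ for $\lm\in\{1,0,\al\}$, while $A_\bt=B_\bt\oplus\F m$. This gives (Ax1) and
(Ax3). The map that acts as $\tau_b$ on $B$, fixes $1$ and negates $m$ preserves (A1) by (E2),
preserves (A2) by (E1), and clearly preserves (A3). It is therefore an automorphism. Moreover, (E2)
implies that $\theta$ vanishes on $B_+\times B_+$. Hence $A_+$ and $B^\sharp_+$ are equal as
algebras, and (\ref{even}) holds in $A$ because it holds in $B^\sharp$. Thus $b$ is an axis of $A$.

The subalgebra generated by $Y$ contains $b\circ c=bc$ for all $b,c\in Y$, and so it contains $B$.
Since $\theta\neq0$, it contains $m$ by (A1), and then $1$ by (A3).

Now let $(\cdot,\cdot)$ be a bilinear form on $A$ that associates with the product, and set
$f(x):=(x,1)$. Then $(x,y)=(x,y\circ1)=f(x\circ y)$ for all $x,y\in A$, and so $f$ vanishes on
every associator $(x\circ y)\circ z-x\circ(y\circ z)$. For $b\in Y$ and $x,y\in B$, we have
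\begin{align*}
(b\circ b)\circ m-b\circ(b\circ m)&=\bt(1-\bt)m,\\
(x\circ y)\circ m-x\circ(y\circ m)&=\theta(x,y)1+\bigl(\bt\psi(xy)-\bt^2\psi(x)\psi(y)\bigr)m,\\
(x\circ m)\circ m-x\circ(m\circ m)&=\bt\psi(x)1-x.
\end{align*}
The first equation gives $f(m)=0$. Since $\theta\neq0$, the second then gives $f(1)=0$, and the
third gives $f(B)=0$. Hence $f=0$ and the form is zero.
\end{proof}

We apply this first to $B=T(C)$. Define $\dl\colon\Z/3\Z\to\F$ by $\dl(0)=0$ and
$\dl(\pm1)=\pm1$.

\begin{proposition}\label{AC}
Let $C$ be a highwater-like algebra with $\dim\Sg\geq2$, generated by $n$ of the axes $a_u$. Then
there is an $(n+1)$-generated primitive axial algebra of Monster type $(\al,\bt)$, of dimension
$3\dim C+2$, that has no Frobenius form.
\end{proposition}

\begin{proof}
Take $B=T(C)$ and $Y=X$, as Theorem~\ref{T} allows. Choose a nonzero alternating bilinear form
$\om$ on $\Sg$, and extend it to $C$ by placing all the $a_u$ in its radical. Define
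$$
\psi([a_u]_i):=1,\qquad\psi([\Sg]_i):=0,\qquad\theta([x]_i,[y]_j):=\dl(j-i)\,\om(x,y).
$$
The form $\theta$ is nonzero and has $X$ in its radical. It is symmetric, since both of its factors
change sign when the arguments are swapped. The group $G$ preserves $\psi$. Among the generators of
$G$, a permutation $\pi\in S_3$ multiplies $\theta$ by the sign of $\pi$, and the others preserve
$\theta$. So $\tau$ negates $\theta$. By Lemmas~\ref{symmetries} and~\ref{eigen}, the Miyamoto
involutions of the elements of $X$ are the conjugates of $\tau$ in $G$. Hence (E1) and (E2) hold,
and Theorem~\ref{A} applies to $A=A(T(C),\psi,\theta)$.

Since $\dl(0)=0$, the subspace $[C]_1$ is a subalgebra of $A$ isomorphic to $C$. Let $H$ be the
subalgebra of $A$ generated by $[a]_2$ and the $n$ generators of $[C]_1$. It is invariant under the
Miyamoto involution of $[a]_2$, which maps $[C]_1$ onto $[C]_3$, and under that of $[a]_1$, which
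maps $[C]_3$ onto $[C]_2$. So $H$ contains $X$, and $H=A$.
\end{proof}

Theorem~\ref{main} and parts (a) and (b) of Theorem~\ref{few} now follow from
Proposition~\ref{AC} and Lemma~\ref{examples}.

In characteristic $5$ there is no need to take three copies, because $HW$ has a cover $\hH$ in
which some $\sg$-vectors already come in triples. It was discovered by Franchi and Mainardis
\cite{FM}, and we use the presentation in \cite[Definition~3.1]{FMM}. The algebra $\hH$ is spanned
by vectors $a_i$ and $\sg_{r,j}$, for $i,j\in\Z$ and $r\in\Z/3\Z$. The only linear relations are
that $\sg_{r,0}=0$, that $\sg_{r,-j}=\sg_{r,j}$, and that $\sg_{r,j}$ does not depend on $r$ when
$3\nmid j$. The product is given by
\begin{enumerate}
\item[(H1)] $a_ia_j=\frac12(a_i+a_j)+\sg_{i,i-j}$;\smallskip
\item[(H2)] $a_i\sg_{r,j}=-\frac34a_i+\frac38(a_{i-j}+a_{i+j})+\frac32\sg_{r,j}
+\dl(i-r)(\sg_{r-1,j}-\sg_{r+1,j})$;\smallskip
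\item[(H3)] $\sg_{r,j}\sg_{t,k}=\frac34(\sg_{r,j}+\sg_{t,k})
-\frac18\sum_{s\in\Z/3\Z}(\sg_{s,j-k}+\sg_{s,j+k})$, if $3\nmid j$ or $3\nmid k$;\smallskip
\item[(H4)] $\sg_{r,j}\sg_{t,k}=\frac34(\rho_j+\rho_k)-\frac38(\rho_{j-k}+\rho_{j+k})$, if
$3\mid j$ and $3\mid k$, where $\rho_h:=\sg_{r,h}+\sg_{t,h}-\sg_{-r-t,h}$.
\end{enumerate}
We need the following facts, proved in \cite{FM} and again in \cite[Sections~3 and~4]{FMM}. For
each $n\in\Z$, the map
$$
\phi_n\colon\ a_i\mapsto a_{n-i},\quad\sg_{r,j}\mapsto\sg_{n-r,j}
$$
is an automorphism of $\hH$. If $\chr(\F)=5$, then each $a_i$ is an axis of type $(2,\frac12)$, and
its Miyamoto involution is $\phi_{2i}$.

\bigskip\noindent{\it Proof of Theorem~\ref{few}{\rm(c)}.}
The relations and the rules (H1)--(H4) still make sense when $i$, $j$ and $k$ are read modulo $12$.
This defines a quotient $B$ of $\hH$ of dimension $22$, with basis
$$
a_i\ \ (i\in\Z/12\Z),\qquad\sg_{0,1},\ \sg_{0,2},\ \sg_{0,4},\ \sg_{0,5},\qquad
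\sg_{r,3},\ \sg_{r,6}\ \ (r\in\Z/3\Z).
$$
The maps $\phi_n$ induce automorphisms of $B$. Let $Y$ be the set of the twelve axes $a_i$. By
(H1), $B$ is spanned by $Y$ and the products of two elements of $Y$. Set $\psi(a_i):=1$ and
$\psi(\sg_{r,j}):=0$, so that $\psi$ is the weight function. Set
$$
\theta(\sg_{r,3},\sg_{t,6})=\theta(\sg_{t,6},\sg_{r,3}):=\dl(t-r),
$$
and let $\theta$ vanish on all other pairs of basis vectors. Every $\phi_n$ preserves $\psi$, and
it negates $\theta$ because $\dl((n-t)-(n-r))=-\dl(t-r)$. So (E1) and (E2) hold, and
Theorem~\ref{A} applies to the $24$-dimensional algebra $A=A(B,\psi,\theta)$.

The subalgebra of $A$ generated by $a_0$ and $a_1$ is invariant under their Miyamoto involutions,
which act on $B$ as $\phi_0$ and $\phi_2$. It therefore contains $Y$ and equals $A$. Finally,
$\phi_1$ interchanges $a_0$ and $a_1$, and it extends to an automorphism of $A$ that fixes $1$ and
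negates $m$. Hence $A$ is symmetric.\hfill$\square$

\begin{corollary}\label{simple}
For all $\F$, $\al$ and $\bt$, there is a simple unital primitive axial algebra of Monster type
$(\al,\bt)$ over $\F$, of dimension at most $20$, that has no Frobenius form.
\end{corollary}

\begin{proof}
Let $A$ be the unital algebra constructed for Theorem~\ref{main}, and let $I$ be a maximal ideal of
$A$. Then $A/I$ is simple and unital, and it is generated by the nonzero images of the axes. A
Frobenius form on $A/I$ would pull back to one on $A$.
\end{proof}

The same argument applies to the three algebras of Theorem~\ref{few}.

\section{Discussion}\label{discussion}

We first compare Theorem~\ref{few}(c) with the classification of symmetric $2$-generated primitive
algebras of Monster type, as stated in \cite[Theorem~1.1]{FMM}. According to that statement, such
an algebra has dimension at most $8$, or is a quotient of $HW$ or, in characteristic $5$, of $\hH$.
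Every proper ideal of $\hH$ lies in the kernel of the weight function \cite{FMM}. Hence every
nonzero quotient of $\hH$, and so of $HW$, has a Frobenius form. Our $24$-dimensional algebra is
therefore not on the list.

The gap is in the last step of the proof of \cite[Theorem~1]{FM} (we refer to the arXiv version).
There the formula for $\sg_{1,3h}(\sg_{0,3k}+\sg_{2,3k})$ is subtracted from the formula for
$\sg_{0,3h}(\sg_{1,3k}+\sg_{2,3k})$, and the product $\sg_{0,3h}\sg_{1,3k}$ is cancelled against
$\sg_{1,3h}\sg_{0,3k}$. Commutativity justifies this only when $h=k$. In our algebra,
$$
\sg_{0,3}\circ\sg_{1,6}-\sg_{1,3}\circ\sg_{0,6}=2m.
$$
The facts about $\hH$ that we have used do not depend on this step.

\begin{question}
What are the symmetric $2$-generated primitive axial algebras of Monster type $(2,\frac12)$ in
characteristic $5$?
\end{question}

Our examples for arbitrary $(\al,\bt)$ need four generators, because the algebra of
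Lemma~\ref{examples}(a) needs three.

\begin{question}
For which $(\al,\bt)$ is there a $3$-generated primitive algebra of Monster type with no Frobenius
form? Is there a $2$-generated one in some characteristic other than $5$?
\end{question}

Lastly, the subspace $B$ of $A(B,\psi,\theta)$ is invariant under multiplication by the axes in
$Y$. So $m$ and $1$ cannot be reached from $Y$ by multiplying by one axis at a time. This suggests
a restricted version of the conjecture that our construction does not touch.

\begin{question}
Suppose that a primitive algebra of Monster type is spanned by the products
$b_1(b_2(\cdots(b_{n-1}b_n)\cdots))$ of its generating axes. Must it have a Frobenius form?
\end{question}

\end{document}
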